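\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Sharp Erd\H{o}s--Hajnal properties]{Sharp Erd\H{o}s--Hajnal properties of convex sets and chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $r$-uniform intersection hypergraphs of convex sets in $\R^d$ have the strong Erd\H{o}s--Hajnal property if and only if $d\le r$. The case $r=3$ confirms a conjecture of Cho, Holmsen, Kim and Kim, both in the plane and in $\R^3$.

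The same authors showed that the best constant in the colorful Erd\H{o}s--Hajnal property for subtrees of a tree with $k$ leaves lies between $\frac{\ln k}{20k}$ and $\frac{2\log_2k}{k}$. We close this gap by showing that the constant equals $\frac{1}{2k}(\log_2k-\log_2\log_2k+1+o(1))$.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Background.}
Erd\H{o}s and Hajnal \cite{EH} conjectured that forbidding any fixed induced subgraph forces a clique or an independent set of polynomial size. Many geometric graph classes satisfy a stronger, bipartite statement. A class has the \emph{strong Erd\H{o}s--Hajnal property} (SEH-property) with constant $\eps>0$ if each of its $n$-vertex graphs has two disjoint sets of $\lfloor\eps n\rfloor$ vertices that are joined by all possible edges or by none. It has the \emph{colorful Erd\H{o}s--Hajnal property} (CEH-property) with constant $\eps>0$ if, whenever the vertices are divided into parts of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$, two such sets of size $\lfloor \eps n/2\rfloor$ can be found, one in each part.

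Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir \cite{APPRS} established both properties for semi-algebraic graphs of bounded complexity, and Fox, Gromov, Lafforgue, Naor and Pach \cite{FGLNP} extended this to hypergraphs. Arbitrary convex sets do not have bounded complexity. Nevertheless, Fox, Pach and T\'oth \cite{FPT} proved the SEH-property for their intersection graphs in the plane. It fails in $\R^3$, where every graph is an intersection graph of convex sets \cite{Tietze}.

Cho, Holmsen, Kim and Kim \cite{CHKK} studied chordal graphs, that is, intersection graphs of subtrees of a tree. They proved the SEH-property with the optimal constant $2/9$. For the CEH-property the number of leaves matters. Let $\mathcal T_k$ be the class of intersection graphs of subtrees of trees with at most $k$ leaves, and let $\eps_k$ be the supremum of the constants with which $\mathcal T_k$ has the CEH-property. They showed that $\eps_2=1/3$ and
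\begin{equation}\label{eq:old}
\frac{\ln k}{20k}\le\eps_k\le\frac{2\log_2k}{k},
\end{equation}
the upper bound being stated for $k\ge17$. Noting that subtrees can be represented by planar convex sets, they also conjectured an SEH-property for triples \cite[Section 6]{CHKK}: any $n$ convex sets in $\R^2$, or in $\R^3$, should contain three disjoint subfamilies of size $\Omega(n)$ such that all rainbow triples have a common point or none does.

\subsubsection*{Our results.}
Call pairwise disjoint subfamilies $F_1,\dots,F_r$ of a family of sets \emph{homogeneous} if $A_1\cap\dots\cap A_r$ is nonempty for all choices of $A_i\in F_i$, or empty for all such choices. Our first theorem decides the SEH-property for convex sets in every dimension and every uniformity.

\begin{theorem}\label{thm:seh}
Let $r\ge2$, $d\ge1$ and $n\ge r$ be integers.
\begin{enumerate}
\item If $d\le r$, then every family of $n$ convex sets in $\R^d$ has homogeneous subfamilies $F_1,\dots,F_r$ of size at least $cn$ each, where $c>0$ depends only on $r$.
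\item If $d>r$, then there is a family of $n$ convex polytopes in $\R^d$ in which any homogeneous subfamilies $F_1,\dots,F_r$ satisfy $\min_i|F_i|<2(r-1)\lceil2\log_2n\rceil$.
\end{enumerate}
\end{theorem}

Part (1) with $r=3$ is the conjecture of \cite{CHKK} in both dimensions. With $r=2$ it is the theorem of Fox, Pach and T\'oth, for which we obtain a different proof. When $r>d$ and a positive fraction of the $r$-tuples intersect, the conclusion already follows from the fractional Helly theorem \cite{KL}. That theorem does not apply when $r=d$ or when few tuples intersect. Our proof shows that a bounded sample of the sets gives inner and outer approximations of bounded complexity which decide whether a tuple intersects, for a positive fraction of all tuples. The resulting constant $c$ is very small.

Our second theorem is the sharp form of \eqref{eq:old}.

\begin{theorem}\label{thm:ceh}
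For $k\ge2$, let $x_k$ be the positive solution of $x=4^{-kx}$. There is an absolute constant $C$ such that
\[
\Bigl(1-\frac{C}{\ln^2k}\Bigr)x_k\le\eps_k\le x_k .
\]
In particular,
\[
\eps_k=\frac{\log_2k-\log_2\log_2k+1+o(1)}{2k}\qquad\text{as }k\to\infty .
\]
Moreover, $\eps_k\ge\frac{\ln k}{5k}$ for every $k\ge2$.
\end{theorem}

Asymptotically, this raises the lower bound in \eqref{eq:old} by a factor of $10/\ln2\approx14.4$ and lowers the upper bound by a factor of $4$.

\subsubsection*{Basic terminology and notations.}
Families are finite and consist of nonempty sets. They may have repeated members, which are counted with multiplicity and treated as distinct. We write $[n]=\{1,\dots,n\}$, and an \emph{$r$-set} is a set with $r$ elements. An $r$-set is \emph{rainbow} with respect to $r$ disjoint sets if it has one element in each. Subtrees are identified with their vertex sets. Given two families $F_1$ and $F_2$, an \emph{$\eps$-pair} is a homogeneous pair $F_1'\subseteq F_1$, $F_2'\subseteq F_2$ with $|F_i'|\ge\eps|F_i|$ for $i=1,2$.

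\subsubsection*{Outline of paper.}
Section~\ref{sec:examples} gives the constructions for Theorem~\ref{thm:seh}(2) and for the upper bound in Theorem~\ref{thm:ceh}. Section~\ref{sec:aux} states the two main external results that we use and proves four lemmas. Theorem~\ref{thm:seh}(1) is proved in Section~\ref{sec:seh}, and the lower bounds in Theorem~\ref{thm:ceh} in Section~\ref{sec:ceh}. Section~\ref{sec:concl} discusses what remains open.

\section{Optimality of the bounds in Theorem~\ref{thm:seh} and Theorem~\ref{thm:ceh}}\label{sec:examples}

\begin{example*}[Convex sets in dimension $r+1$]
We prove Theorem~\ref{thm:seh}(2), for which it suffices to take $d=r+1$. Whether a tuple intersects will depend on how its last member relates to the others. A different construction with this feature appears in \cite{CKKKL}.

Let $s=\lceil2\log_2n\rceil$. Since $2\binom ns^22^{-s^2}<1$, the usual random graph argument gives a graph $G$ on $[n]$ with both an edge and a non-edge between any two disjoint $s$-sets. Call an $r$-set $\tau\subseteq[n]$ \emph{good} if $\max\tau$ is adjacent in $G$ to all other elements of $\tau$.

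Identify $\R^r$ with the affine space of monic real polynomials of degree $r$, and put $t_i=(2r)^i$. For a multiset $\sigma$ of $r$ elements of $[n]$, define
\[
f_\sigma(x)=\prod_{i\in\sigma}(x-t_i),\qquad p_\sigma=\bigl(f_\sigma,\,1/t_{\max\sigma}\bigr)\in\R^{r+1}.
\]
For $a\in[n]$, let $C_a$ be the convex hull of the points $p_\sigma$, where $\sigma$ is a good set containing $a$ or the multiset $\{a,\dots,a\}$. We call these points the generators of $C_a$.

We claim that an $r$-set $\tau$ is good if and only if $\bigcap_{a\in\tau}C_a\ne\emptyset$. If $\tau$ is good, then $p_\tau$ is a common point. Conversely, let $(f,h)$ be a common point and put $m=\max\tau$. Membership in $C_a$ forces $f(t_a)=0$, so $f=f_\tau$. Membership in $C_m$ forces $h\le1/t_m$.

Suppose that some $a\in\tau\setminus\{m\}$ is not adjacent to $m$. Then no generator $p_\sigma$ of $C_a$ has $\max\sigma=m$. Write $(f,h)$ as a convex combination of these generators, and let $\lambda$ be the total weight of those with $\max\sigma>m$. The sum of the roots is an affine function of a monic polynomial. It is at least $t_{\max\sigma}>0$ at $f_\sigma$ and at most $rt_m$ at $f_\tau$. Hence $\lambda\cdot2rt_m\le rt_m$, so the generators with $\max\sigma<m$ have total weight at least $1/2$. This gives $h\ge\frac12\cdot\frac{2r}{t_m}>\frac1{t_m}$, a contradiction. The claim follows.

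Now suppose that disjoint sets $V_1,\dots,V_r\subseteq[n]$, each of size $2(r-1)s$, index homogeneous subfamilies. Split $V_i$ into its lower half $L_i$ and upper half $U_i$, and relabel so that $\max L_r$ is the largest of the numbers $\max L_i$. Every element of $U_r$ then exceeds every element of $L_1\cup\dots\cup L_{r-1}$. If all rainbow sets are good, then $G$ has all edges between $U_r$ and $L_1$. If none is good, then each vertex of $U_r$ has no neighbor in $L_i$ for some $i<r$, and at least $s$ vertices of $U_r$ share the same $i$. Both outcomes contradict the choice of $G$.
\end{example*}

\begin{example*}[Subtrees of a subdivided star]
We prove that $\eps_k\le x_k$. The construction in \cite{CHKK} compares the leaves of a star with random substars. We gain by subdividing the edges and using percolation.

Let $T$ consist of a center $v$ and $k$ paths, called legs, each with $L$ vertices other than $v$. Choose a rational number $q$ with
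\[
4^{-1/(L+1)}\le q\le4^{-1/(L+2)}.
\]
Keep each edge of $T$ independently with probability $q$, and let $X$ be the component containing $v$. Let $F_1$ be a family in which each subtree has relative frequency equal to its probability of being $X$. Let $F_2$ consist of the $kL$ one-vertex subtrees other than $\{v\}$, with equal multiplicities. We can arrange that $|F_1|=|F_2|$ and that this number is arbitrarily large.

Consider a set $A$ of $s\ge1$ vertices on one leg. Its farthest vertex has distance at least $s$ from $v$, and its nearest vertex has distance at most $L+1-s$. Therefore
\[
\Pr(A\subseteq X)\le q^s,\qquad \Pr(A\cap X=\emptyset)\le1-q^{L+1-s}\le q^s,
\]
where the last step uses $q^s+q^{L+1-s}\ge2q^{(L+1)/2}\ge1$.

Let $F_1'\subseteq F_1$ and $F_2'\subseteq F_2$ be homogeneous, with $|F_2'|=y|F_2|$. Then $F_2'$ covers at least $ykL$ vertices. As the legs are independent,
\[
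|F_1'|/|F_1|\le q^{ykL}\le4^{-kyL/(L+2)}.
\]
If $y\ge\frac{L+2}{L}x_k$, the right-hand side is at most $4^{-kx_k}=x_k$. Thus $\eps_k\le\frac{L+2}{L}x_k$, and we let $L\to\infty$.
\end{example*}

\section{Auxiliary results}\label{sec:aux}

We need the density theorem for semi-algebraic hypergraphs from \cite{FGLNP}. See \cite[Theorem 1.1]{FPS} for a quantitative version.

\begin{theorem}[Fox, Gromov, Lafforgue, Naor and Pach]\label{thm:density}
For every semi-algebraic set $\Phi\subseteq(\R^D)^r$ and every $\alpha>0$ there is $\beta>0$ with the following property. If $P_1,\dots,P_r\subset\R^D$ are disjoint nonempty finite sets and at least an $\alpha$-fraction of $P_1\times\dots\times P_r$ lies in $\Phi$, then there are $P_i'\subseteq P_i$ with $|P_i'|\ge\beta|P_i|$ and $P_1'\times\dots\times P_r'\subseteq\Phi$.
\end{theorem}

We also need the following theorem of van Kampen--Flores type \cite[Theorem 1.2]{JVZ}.

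\begin{theorem}[Joji\'c, Vre\'cica and \v{Z}ivaljevi\'c]\label{thm:jvz}
Let $q\ge2$ be a prime power, and let $d\ge1$, $j\ge0$ and $0\le s<q$ be integers with $qj+s\ge(q-1)d$. For every continuous map from a simplex of dimension at least $(q-1)(d+2)$ to $\R^d$, there are $q$ pairwise disjoint faces whose images have a common point, such that $s$ of them have dimension at most $j+1$ and the other $q-s$ have dimension at most $j$.
\end{theorem}

The next lemma is the only step that restricts the dimension. Its use of the barycentric subdivision follows Wegner's approach to non-representability by convex sets; see \cite{Tancer}.

\begin{lemma}\label{lem:top}
For every $r\ge2$ there is $N\ge r$ with the following property. Let $S$ be an $N$-set, and let a point $y_\sigma\in\R^r$ be given for each $\sigma\subseteq S$ with $1\le|\sigma|\le r$. Then there is an $r$-set $\tau\subseteq S$ such that
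\[
\bigcap_{a\in\tau}\conv\{y_\sigma:\sigma\cap\tau=\{a\}\}\ne\emptyset .
\]
\end{lemma}

\begin{proof}
Take a prime $q\ge r$ and put $N=(q-1)(r+2)+1$. Define a map $f$ from the simplex with vertex set $S$ to $\R^r$ as follows. Send the barycenter of a face $\sigma$ to $y_\sigma$ if $|\sigma|\le r$ and to the origin otherwise, and extend affinely over each simplex of the barycentric subdivision.

Apply Theorem~\ref{thm:jvz} with $d=r$, $j=r-1$ and $s=q-r$, noting that $qj+s=(q-1)r$. We obtain $q-s=r$ disjoint faces $\sigma_1,\dots,\sigma_r$, each with at most $r$ vertices, whose images share a point $y$. A preimage of $y$ in $\sigma_i$ lies in a simplex of the subdivision, which corresponds to a nested sequence of nonempty subsets of $\sigma_i$. Thus $y$ is a convex combination of the points $y_\sigma$ with $\sigma$ in this sequence. Choose $a_i$ in the smallest set of the sequence, and put $\tau=\{a_1,\dots,a_r\}$. Since the faces are disjoint, each set in the $i$th sequence meets $\tau$ exactly in $a_i$. So $y$ lies in all $r$ convex hulls.
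\end{proof}

The following separation lemma is standard. By a \emph{halfspace} we mean a set $\{x:\langle u,x\rangle\ge b\}$, where $u=0$ is allowed.

\begin{lemma}\label{lem:sep}
If nonempty compact convex sets $K_1,\dots,K_r\subset\R^d$ have no common point, then there are halfspaces $H_i\supseteq K_i$ with no common point.
\end{lemma}

\begin{proof}
Strictly separate $K_1\times\dots\times K_r$ from the diagonal subspace of $(\R^d)^r$. This gives vectors $u_i$ with $\sum u_i=0$ such that the numbers $b_i=\min_{x\in K_i}\langle u_i,x\rangle$ have positive sum. Take $H_i=\{x:\langle u_i,x\rangle\ge b_i\}$.
\end{proof}

We turn to subtrees. The first lemma uses an edge orientation argument like the one in \cite[Section 4]{CHKK}.

\begin{lemma}\label{lem:center}
Let $\eps>0$, and let $F_1,F_2$ be nonempty families of subtrees of a tree $T$ with no $\eps$-pair. Then for some $i\in\{1,2\}$, there is a vertex of $T$ that lies in at least $(1-3\eps)|F_i|$ members of $F_i$.
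\end{lemma}

\begin{proof}
Call a set of vertices \emph{heavy} if it contains at least $\eps|F_1|$ members of $F_1$. If two heavy sets are disjoint, then each contains fewer than $\eps|F_2|$ members of $F_2$, since there is no $\eps$-pair.

Suppose first that $T-v$ has a heavy component for every vertex $v$. Let each $v$ select the edge leading to one such component. As $T$ has more vertices than edges, some edge $uv$ is selected by both its ends. Both components of $T-uv$ are then heavy, so more than $(1-2\eps)|F_2|$ members of $F_2$ contain $u$ and $v$.

Otherwise there is a vertex $v$ such that no component of $T-v$ is heavy. We are done unless more than $3\eps|F_1|$ members of $F_1$ avoid $v$. In that case, collect components one at a time until their union $U$ becomes heavy. Then $U$ contains fewer than $2\eps|F_1|$ members of $F_1$, so the union $W$ of the remaining components is heavy too. Every subtree avoiding $v$ lies in $U$ or in $W$. Hence more than $(1-2\eps)|F_2|$ members of $F_2$ contain $v$.
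\end{proof}

Given a family $\X$, a \emph{chain for $\X$} is a sequence of sets such that, for every $X\in\X$, the terms meeting $X$ form a possibly empty initial segment. Chains taken from a family are \emph{disjoint} if they use different members of it.

\begin{lemma}\label{lem:chains}
Let $T$ be a tree with at most $k$ leaves, where $k\ge2$, and let $\X$ be a family of subtrees with a common vertex $v$. For all positive integers $M$ and $L$, every family of $(k+M-1)L$ subtrees of $T$ contains $M$ disjoint chains for $\X$ of length $L$.
\end{lemma}

\begin{proof}
For a subtree $Y$, let $t(Y)$ be its vertex nearest to $v$. A member of $\X$ meets $Y$ if and only if it contains $t(Y)$. Cover $T$ by at most $k$ paths starting at $v$. Assign each $Y$ in the given family to a path containing $t(Y)$, and order the subtrees assigned to each path by increasing distance from $v$ to $t(Y)$. This partitions the family into at most $k$ chains. Cut each chain into blocks of length $L$ and discard the remainder. Fewer than $kL$ members are discarded, so there are more than $M-1$ blocks.
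\end{proof}

\section{The strong Erd\H{o}s--Hajnal property}\label{sec:seh}

Two ingredients of the proof have recent precedents. Outer polyhedra built from separating halfspaces are used for Tverberg-type problems in \cite{GSX}. Rubin \cite{Rubin} uses Ramsey-type arguments and averaging to pass from pairwise intersecting convex sets to lines. The point here is that one sample of bounded size defines the approximations of all the sets.

\begin{proof}[Proof of Theorem~\ref{thm:seh}(1)]
Since $\R^d$ embeds in $\R^r$, we may assume that $d=r$. Write the family as $(C_a)_{a\in V}$ with $|V|=n$. Call $\sigma\subseteq V$ \emph{intersecting} if $1\le|\sigma|\le r$ and $\bigcap_{a\in\sigma}C_a\neq\emptyset$, and in that case fix a point $p_\sigma$ in the intersection. Replacing each $C_a$ by $\conv\{p_\sigma:a\in\sigma\}$ does not change which sets are intersecting, so we may assume that every $C_a$ is compact. For each non-intersecting $r$-set $\tau$, use Lemma~\ref{lem:sep} to fix halfspaces $H_{a,\tau}\supseteq C_a$, $a\in\tau$, with
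\begin{equation}\label{eq:sep}
\bigcap_{a\in\tau}H_{a,\tau}=\emptyset .
\end{equation}

For $Z\subseteq V$ and $a\in V\setminus Z$, define
\begin{align*}
I_Z(a)&=\conv\{p_\sigma:\sigma\text{ is intersecting},\ a\in\sigma\subseteq Z\cup\{a\}\},\\
O_Z(a)&=\bigcap\{H_{a,\tau}:\tau\text{ is a non-intersecting $r$-set},\ a\in\tau\subseteq Z\cup\{a\}\},
\end{align*}
where the intersection of no halfspaces is $\R^r$. Then
\begin{equation}\label{eq:sandwich}
I_Z(a)\subseteq C_a\subseteq O_Z(a).
\end{equation}
As $Z$ grows, $I_Z(a)$ can only grow and $O_Z(a)$ can only shrink. We say that $Z$ \emph{decides} an $r$-set $\tau\subseteq V\setminus Z$ if
\begin{equation}\label{eq:decide}
\bigcap_{a\in\tau}I_Z(a)\ne\emptyset\qquad\text{or}\qquad\bigcap_{a\in\tau}O_Z(a)=\emptyset .
\end{equation}

Let $N$ be given by Lemma~\ref{lem:top}. By Ramsey's theorem there is $R\ge N+r$, depending only on $r$, such that every $2$-coloring of the $r$-subsets of an $R$-set has a monochromatic $N$-set.

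\begin{claim}\label{c:decide}
Every $R$-set $W\subseteq V$ contains an $N$-set $Z$ and an $r$-set $\tau$, disjoint from $Z$, such that $Z$ decides $\tau$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:decide}]
Choose an $N$-set $S\subseteq W$ whose $r$-subsets are all intersecting or all non-intersecting.

\smallskip
\noindent\emph{Case 1. All $r$-subsets of $S$ are intersecting.}
Then $p_\sigma$ is defined for every $\sigma\subseteq S$ with $1\le|\sigma|\le r$. Lemma~\ref{lem:top}, applied with $y_\sigma=p_\sigma$, gives an $r$-set $\tau\subseteq S$ with $\bigcap_{a\in\tau}I_{S\setminus\tau}(a)\ne\emptyset$. We obtain $Z$ by adding $r$ elements of $W\setminus S$ to $S\setminus\tau$.

\smallskip
\noindent\emph{Case 2. No $r$-subset of $S$ is intersecting.}
We first show that some $\sigma\subseteq S$ with $1\le|\sigma|\le r$ satisfies
\begin{equation}\label{eq:outer}
\bigcap_{a\in\sigma}O_{S\setminus\sigma}(a)=\emptyset .
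\end{equation}
Suppose not. Choose a point $y_\sigma$ in each of these intersections, and let $\tau$ be given by Lemma~\ref{lem:top}. If $\sigma\cap\tau=\{a\}$, then $a\in\tau\subseteq(S\setminus\sigma)\cup\{a\}$. Since $\tau$ is non-intersecting, this gives
\[
y_\sigma\in O_{S\setminus\sigma}(a)\subseteq H_{a,\tau}.
\]
Hence $\conv\{y_\sigma:\sigma\cap\tau=\{a\}\}\subseteq H_{a,\tau}$ for each $a\in\tau$. These convex hulls have a common point, contradicting \eqref{eq:sep}.

Now take $\sigma$ satisfying \eqref{eq:outer}. Extend $\sigma$ to an $r$-set with $r-|\sigma|$ elements of $W\setminus S$, and extend $S\setminus\sigma$ to an $N$-set $Z$ with $|\sigma|$ other elements of $W\setminus S$. Then $Z$ decides this $r$-set.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Any $r$ disjoint one-member subfamilies are homogeneous, so the theorem holds for $n<R$ provided that $c\le1/R$. Assume that $n\ge R$. Choose an $R$-set $W\subseteq V$ uniformly at random, and then a uniformly random pair $(Z,\tau)$ of disjoint subsets of $W$ of sizes $N$ and $r$. There are at most $3^R$ such pairs in $W$, so by Claim~\ref{c:decide}, $Z$ decides $\tau$ with probability at least $3^{-R}$. By symmetry, $(Z,\tau)$ is uniformly distributed among all such pairs in $V$.

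We may therefore fix an $N$-set $Z$ and one of the two conditions in \eqref{eq:decide} so that this condition holds for at least an $\alpha$-fraction of the $r$-subsets of $V\setminus Z$, where $\alpha=3^{-R}/2$. Averaging once more, we find disjoint sets $V_1,\dots,V_r\subseteq V\setminus Z$, each of size
\[
\Bigl\lfloor\frac{n-N}{r}\Bigr\rfloor\ge\frac{n}{2(N+r)},
\]
such that the condition holds for at least an $\alpha$-fraction of the rainbow $r$-sets.

Each $I_Z(a)$ is the convex hull of $2^N$ points, with repetitions allowed. Each $O_Z(a)$ is defined by $2^N$ linear inequalities, with trivial ones allowed. Encode $a\in V\setminus Z$ by the list of these points and coefficients, followed by one more coordinate that makes the codes distinct. The codes lie in $\R^D$, where $D$ depends only on $r$. Each condition in \eqref{eq:decide} is expressed in terms of the $r$ codes by a first-order formula over the reals which depends only on $r$. By the Tarski--Seidenberg theorem, it defines a semi-algebraic subset of $(\R^D)^r$ which depends only on $r$.

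Theorem~\ref{thm:density} now gives $\beta=\beta(r)>0$ and sets $V_i'\subseteq V_i$ with $|V_i'|\ge\beta|V_i|$ such that all their rainbow $r$-sets satisfy the chosen condition. By \eqref{eq:sandwich}, the families $F_i=(C_a)_{a\in V_i'}$ are homogeneous. The theorem follows with $c=\min\{\frac1R,\frac{\beta}{2(N+r)}\}$.
\end{proof}

\section{The colorful Erd\H{o}s--Hajnal property}\label{sec:ceh}

We first reduce Theorem~\ref{thm:ceh} to a problem on chains. Cutting each chain at its median, as is done for pendant paths in \cite[Section 5]{CHKK}, gives the bound valid for all $k$. For the sharp estimate we cut randomly chosen chains slightly away from their medians. This removes the loss caused by having to use a whole number of chains.

\begin{proof}[Proof of Theorem~\ref{thm:ceh}]
The upper bound was proved in Section~\ref{sec:examples}. For a positive integer $M$ and reals $m,\gamma>0$, call $(M,m,\gamma)$ \emph{attainable} if the following holds. For every nonempty family $\X$ and any $M$ disjoint chains for $\X$ of a common length $L$, there is a homogeneous pair consisting of at least $\gamma|\X|$ members of $\X$ and at least $mL/2$ members of the chains.

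\begin{claim}\label{c:reduce}
If $(M,m,\gamma)$ is attainable and $\eps>0$ satisfies
\[
\eps\le\frac{m}{2(k+M-1)}\qquad\text{and}\qquad\eps\le(1-3\eps)\gamma,
\]
then $\eps_k\ge\eps$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:reduce}]
Let $F_1,F_2$ be nonempty families of subtrees of a tree with at most $k$ leaves, and suppose that they have no $\eps$-pair. By Lemma~\ref{lem:center} and symmetry, we may assume that some $\X\subseteq F_1$ with $|\X|\ge(1-3\eps)|F_1|$ has a common vertex. Replacing each member of $F_2$ by $k+M-1$ copies creates no $\eps$-pair, so we may also assume that $|F_2|=(k+M-1)L$ for an integer $L$. Lemma~\ref{lem:chains} gives $M$ disjoint chains for $\X$ of length $L$ in $F_2$. Attainability then gives an $\eps$-pair, a contradiction.

So an $\eps$-pair always exists. If $|F_i|\ge\lfloor n/2\rfloor$ for $i=1,2$, both its parts have more than $\eps n/2-1$ members, and hence at least $\lfloor\eps n/2\rfloor$.
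\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

For $0<t<1$, the \emph{$t$-head} of a chain of length $L$ consists of its first $\lceil tL\rceil$ members, and the \emph{$t$-tail} of its last $\lceil tL\rceil$ members. We say that $X\in\X$ \emph{accepts} a head if it meets all its members, and \emph{accepts} a tail if it meets none of its members. If $X$ does not accept the $t$-head, then it meets fewer than $tL$ members of the chain. Consequently,
\begin{equation}\label{eq:headtail}
\text{$X$ accepts the $t$-head or the $(1-t)$-tail of each chain.}
\end{equation}

We begin with the bound for all $k$. Let $m$ be a positive integer and consider $2m-1$ chains. By \eqref{eq:headtail}, each $X$ accepts $m$ of their $\frac12$-heads or $m$ of their $\frac12$-tails. There are $2\binom{2m-1}{m}\le2^{2m-1}$ possibilities, so $(2m-1,m,2\cdot4^{-m})$ is attainable.

Take $m=\lceil\frac12\ln k\rceil$ and $\eps=\frac{\ln k}{5k}$. The function $m/(k+2m-2)$ is nondecreasing in $m>0$, and $\ln k-2\le k/4$. Hence
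\[
\frac{m}{2(k+2m-2)}\ge\frac{\ln k}{4(k+\ln k-2)}\ge\eps .
\]
Also $1-3\eps\ge1-\frac3{5e}>\frac34$, and $e^z\ge ez$ gives $k^{1-\ln2}\ge e(1-\ln2)\ln k\ge\frac45\ln k$. Therefore
\[
(1-3\eps)\cdot2\cdot4^{-m}\ge\frac38k^{-\ln2}\ge\frac{3\ln k}{10k}\ge\eps .
\]
By Claim~\ref{c:reduce}, $\eps_k\ge\frac{\ln k}{5k}$.

The sharp estimate rests on the next claim, in which $m$ need not be an integer.

\begin{claim}\label{c:sharp}
There is an absolute constant $B>0$ such that $\bigl(M,m,(1-B/m)2^{-m}\bigr)$ is attainable for every sufficiently large real $m$ and every integer $M\ge m^3$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:sharp}]
All implied constants below are absolute. Write $m=\ell+\theta$, where $\ell$ is an integer and $1\le\theta<2$, and put
\[
w=\frac\theta5,\qquad\delta=\frac{5-\theta}{2(\ell+5)},\qquad u=\Bigl\lceil\frac{m}{2(1-w)}\Bigr\rceil .
\]
For large $m$ we have $u\le\frac56m+1\le\ell$. Moreover $2u-\ell\ge\frac{5m}{5-\theta}-\ell=\frac{\theta}{2\delta}$, so
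\begin{equation}\label{eq:mass}
(\ell+5)(\tfrac12-\delta)=\tfrac m2,\qquad u(\tfrac12+\delta)+(\ell-u)(\tfrac12-\delta)\ge\tfrac m2 .
\end{equation}
Call a $t$-head or $t$-tail \emph{long} if $t=\frac12+\delta$ and \emph{short} if $t=\frac12-\delta$.

We select pieces of the chains at random. A fair coin decides whether all the pieces are heads or all are tails. Independently, we follow one of two rules.
\begin{itemize}
\item With probability $w$, choose a uniformly random sequence of $\ell+5$ distinct chains, and take a short piece from each.
\item With probability $1-w$, choose a uniformly random sequence of $\ell$ distinct chains. Take a long piece from each of the first $u$ and a short piece from each of the others.
\end{itemize}
By \eqref{eq:mass}, the pieces always have at least $mL/2$ members in total. These members form a homogeneous pair with the sets $X\in\X$ that accept all the pieces. By linearity of expectation, it suffices to show that each fixed $X\in\X$ accepts all the pieces with probability $P\ge(1-O(1/m))2^{-m}$.

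Let $g$ and $h$ be the fractions of the chains in which $X$ accepts the long head and the short head, respectively. Then $g\le h$. By \eqref{eq:headtail}, $X$ accepts the short tail in at least a fraction $1-g$ of the chains, and the long tail in at least a fraction $1-h$.

Sampling without replacement costs little. Suppose that we choose $j\le\ell+5\le m+4$ distinct chains in order, and require the $i$th to lie in a prescribed set of at least $y_iM$ chains, where $y_i\ge1/4$. The probability of success is at least
\begin{equation}\label{eq:sample}
\prod_{i=1}^j\Bigl(y_i-\frac jM\Bigr)\ge\kappa\prod_{i=1}^jy_i,\qquad\text{where }\kappa=1-\frac{4(m+4)^2}{m^3}=1-O(1/m).
\end{equation}

\smallskip
\noindent\emph{Case 1. $\max\{h,1-g\}\ge\frac12+\frac{80}{m}$.}
With probability $w/2\ge1/10$, we follow the first rule and the coin shows the side corresponding to this maximum. Since $m\le\ell+5\le m+4$, \eqref{eq:sample} and Bernoulli's inequality give
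\[
P\ge\frac{\kappa}{10}\,2^{-m-4}\Bigl(1+\frac{160}{m}\Bigr)^{m}\ge\kappa2^{-m}.
\]

\smallskip
\noindent\emph{Case 2. $\frac12-\frac{80}{m}<g\le h<\frac12+\frac{80}{m}$.}
By \eqref{eq:sample} and the weighted inequality of arithmetic and geometric means,
\begin{align*}
P/\kappa&\ge\frac w2\Bigl(h^{\ell+5}+(1-g)^{\ell+5}\Bigr)+\frac{1-w}{2}\Bigl(g^uh^{\ell-u}+(1-h)^u(1-g)^{\ell-u}\Bigr)\\
&\ge\bigl(g(1-h)\bigr)^{a}\bigl(h(1-g)\bigr)^{b},
\end{align*}
where $a=\frac12(1-w)u$ and $b=\frac12\bigl(w(\ell+5)+(1-w)(\ell-u)\bigr)$. We have $a+b=\frac12(\ell+5w)=\frac m2$. The choice of $u$ gives $a=\frac m4+\eta$ with $0\le\eta<\frac12$. Hence
\[
P\ge\kappa\,\bigl(g(1-g)h(1-h)\bigr)^{m/4}\Bigl(\frac{g(1-h)}{h(1-g)}\Bigr)^{\eta}.
\]
The last factor is $1-O(1/m)$. The middle factor is at least
\[
\Bigl(\frac14-\frac{80^2}{m^2}\Bigr)^{m/2}=(1-O(1/m))\,2^{-m}.
\]
This proves the required bound on $P$ in both cases.
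\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Put $\mu=2kx_k$, so that $x_k=2^{-\mu}$ and $\mu2^\mu=2k$. Then $\mu\sim\log_2k$, and hence
\begin{equation}\label{eq:mu}
\mu=\log_2k+1-\log_2\mu=\log_2k-\log_2\log_2k+1+o(1).
\end{equation}
Let $k$ be large, and set
\[
A=\frac{2B+1}{\ln2},\qquad m=\mu-\frac A\mu,\qquad M=\lceil\mu^3\rceil,\qquad\eps=\frac{m}{2(k+M-1)} .
\]
Then $\eps\le x_k=o(1/\mu)$, and
\[
(1-3\eps)\Bigl(1-\frac Bm\Bigr)2^{-m}\ge(1-3x_k)\Bigl(1-\frac{2B}{\mu}\Bigr)\Bigl(1+\frac{2B+1}{\mu}\Bigr)x_k\ge x_k\ge\eps .
\]
Claims~\ref{c:reduce} and~\ref{c:sharp} give
\[
\eps_k\ge\eps=\Bigl(1-\frac{A}{\mu^2}\Bigr)\frac{k}{k+M-1}\,x_k=\Bigl(1-O\Bigl(\frac1{\ln^2k}\Bigr)\Bigr)x_k .
\]
Enlarging $C$ covers the finitely many remaining values of $k$. Finally, the two bounds show that $2k\eps_k=\mu+O(1/\mu)$, so the asymptotic formula follows from \eqref{eq:mu}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

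Theorem~\ref{thm:seh}(1) has no colorful version when $d\ge2$. Families of subtrees can be realized by planar convex sets with the same intersections \cite[Section 6]{CHKK}. So we may take the two families from the second example in Section~\ref{sec:examples}, with $k$ large, and add $r-2$ families consisting of copies of the whole plane.

The constant $c$ in Theorem~\ref{thm:seh} depends on a hypergraph Ramsey number, and our argument does not recover the exact constants of \cite{CHKK} for interval and chordal graphs. It would be interesting to find the best constant for triples of planar convex sets.

Theorem~\ref{thm:ceh} determines $\eps_k$ up to an additive error of $O(1/(k\ln k))$. The upper bound is not always attained, since $\eps_2=1/3$ while $x_2\approx0.364$. We do not know the exact value of $\eps_k$ for any $k\ge3$.

\end{document}
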